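\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1.1in]{geometry}
\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\OO}{\mathcal O}
\newcommand{\R}{\mathbb R}
\newcommand{\Q}{\mathbb Q}
\newcommand{\Z}{\mathbb Z}
\newcommand{\C}{\mathbb C}
\newcommand{\HH}{\mathbb H}
\newcommand{\cS}{\mathcal S}
\newcommand{\ba}{\mathbf a}
\newcommand{\hZ}{\widehat{\mathcal Z}}
\newcommand{\hw}{\widehat\omega}
\newcommand{\hPic}{\widehat{\operatorname{Pic}}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\vol}{\operatorname{vol}}
\newcommand{\ord}{\operatorname{ord}}
\newcommand{\diag}{\operatorname{diag}}
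\newcommand{\Gal}{\operatorname{Gal}}
\newcommand{\mat}[4]{\left(\begin{smallmatrix}#1&#2\\#3&#4\end{smallmatrix}\right)}

\begin{document}

\title[Twisted arithmetic Siegel--Weil formulas]{Twisted arithmetic Siegel--Weil formulas on all Shimura curves over $\Q$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We determine the heights of twisted arithmetic Heegner divisors against the Hodge bundle for every indefinite quaternion algebra over $\Q$, every level and every quadratic twist. On modular curves the generating series is $h(\Delta)\log u_\Delta$ times a value of an Eisenstein series of weight $3/2$ if $\Delta>1$, and zero if $\Delta<0$. Du and Yang had treated genus characters with $\Delta>1$ on $X_0(N)$ for square-free $N$. On compact Shimura curves we show that in general no such Eisenstein formula exists, and we prove a formula in which a completed mock theta function replaces the Eisenstein series.
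\end{abstract}

\maketitle

\section{Introduction}

The arithmetic Siegel--Weil formulas predicted by Kudla express heights of special cycles through derivatives of Eisenstein series. For Heegner divisors and the Hodge bundle, such a formula was proved on compact Shimura curves of maximal level in \cite{KRY}, on $X_0(1)$ in \cite{Ya,BF}, on $X_0(N)$ with $N$ square-free in \cite{DY1}, and for all $N$ in \cite{Zhu}. If the divisors are twisted by the genus character of a real quadratic field, the derivative is replaced by a value of the Eisenstein series, multiplied by the class number and the regulator. This was found by Alfes and Ehlen \cite{AE} for $N=1$ and by Du and Yang \cite{DY2} for square-free $N$. Du has since studied untwisted doubling at all levels \cite{Du1} and the cuspidal part of the twisted series \cite{Du2}. In this paper we settle the twisted Hodge height formula for all Shimura curves over $\Q$.

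Let $B$ be an indefinite quaternion algebra over $\Q$ with discriminant $D$, reduced norm $\nu$ and maximal order $\OO_B$, and identify $B_\R$ with $M_2(\R)$. If $D=1$ we take $\OO_B=M_2(\Z)$. Fix $t\in\Q_{>0}$ and let
\[
V=\{w\in B:\tr w=0\},\qquad Q(w)=t\,\nu(w),\qquad g.w=gwg^{-1}.
\]
A hat on a ring denotes its tensor product with $\widehat\Z$. Let $\cS$ be the Schwartz space of $V\otimes\widehat\Q$. Let $\Gamma(1)$ be the group of norm one units of $\OO_B$, and let $\Gamma\subset\Gamma(1)$ be a congruence subgroup containing $-1$. For a $\Gamma$-invariant $\varphi\in\cS$ put $\varphi_1(w)=\sum_{\gamma\in\Gamma\backslash\Gamma(1)}\varphi(\gamma.w)$.

Let $\Delta\ne1$ be a fundamental discriminant, $F=\Q(\sqrt\Delta)\subset\C$ and $\chi=(\frac{\Delta}{\cdot})$. We also view $\chi=\prod\chi_p$ as a character of $\widehat\Q^\times/\Q_{>0}=\widehat\Z^\times$. If $\Delta>1$, let $h(\Delta)$ be the class number of $F$ and $u_\Delta>1$ its fundamental unit.

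\begin{definition}
Let $\cS_\chi$ be the space of $\varphi\in\cS$ such that $\varphi(g.w)=\chi(\nu(g))\varphi(w)$ for all $g\in\widehat\OO_B^\times$. A $\Gamma$-invariant $\Q$-valued $\varphi\in\cS$ is \emph{$\Delta$-twisted} if $\varphi_1\in\cS_\chi$.
\end{definition}

No relation between $\Delta$ and the level is imposed. By strong approximation, $\widehat\OO_B^\times$ acts on $\cS^{\Gamma(1)}$ through $\widehat\Z^\times/\widehat\Z^{\times2}$, so every $\varphi_1$ is the sum of an invariant function and finitely many twisted ones. The divisors $Z_{\Delta,r}(n,\mu)$ of \cite{BO,DY2} on $X_0(N)$, where $\Delta\equiv r^2\bmod 4N$ and $\mu\in\Z/2N$, come from particular twisted functions $\varphi^\mu$ (Section~\ref{sec:div}).

A twisted $\varphi$ gives Heegner divisors with Kudla's Green functions, and hence a series
\[
\widehat\phi(\tau,\varphi)=\sum_{n\in\Q}\hZ(n,v,\varphi)\,q^n,\qquad \tau=u+iv,\quad q^n=e(n\tau)=e^{2\pi in\tau}.
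\]
We put $\widehat\phi_{\Delta,r}=\sum_\mu\widehat\phi(\tau,\varphi^\mu)e_\mu$. The metrized Hodge bundle $\hw$ of weight one comes from level one, so heights are computed after push-forward to level one. There the divisors are defined over $F$ and change sign under conjugation. Their height is an anti-invariant class
\[
[\hZ,\hw]\in\hPic(\OO_F)_\Q .
\]
For $\Delta<0$ the only such class is $0$. For $\Delta>1$ and $x\in\R$, let $\ba(x)$ be the class of $\OO_F$ with $-\log\|1\|$ equal to $x$ at the given real place and $-x$ at the other. Then $\ba$ identifies the anti-invariant classes with $\R/\Q\log u_\Delta$. When $D=1$, the section $\eta^{24}$ of $\omega^{12}$ gives a real number $\langle\hZ,\hw\rangle$ lifting this class, namely the intersection number at the given archimedean place. This is the quantity computed in \cite{AE,DY2}. Precise definitions are in Section~\ref{sec:height}.

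Let $\Gamma'$ be the metaplectic cover of $\SL_2(\Z)$ and $\Gamma'_\infty$ the full stabilizer of $\infty$. Write $\varphi|\gamma$ for the Weil representation. If $A(\varphi)$ is a linear form that depends only on the even part of $\varphi$ on the cone $Q=0$, put
\begin{equation}\label{eq:Eis}
E(\tau,s,A,\varphi)=\sum_{\gamma\in\Gamma'_\infty\backslash\Gamma'}A(\varphi|\gamma^{-1})\;v^{\frac{s-1}2}\big|_{3/2}\gamma .
\end{equation}
The usual Siegel--Weil series belongs to $\delta(\varphi)=\varphi(0)$. For $D=1$ and a cusp $P=\sigma_P\infty$ of $\Gamma$, with $\sigma_P\in\SL_2(\Z)$, put
\[
\zeta_P(s,\varphi)=\sum_{b\in\Q^\times}\varphi\big(\sigma_P.\mat0b00\big)|b|^{-s}.
\]
For $\Delta>1$ and $\varphi\in\cS_\chi$, the quotient $\zeta_\infty(s,\varphi)/(2L(s,\chi))$ is a finite Dirichlet series. Let $\delta_\chi(\varphi)$ be its value at $s=0$.

\begin{theorem}\label{thm:modular}
Let $D=1$, let $\Gamma$ be arbitrary and let $\varphi$ be $\Delta$-twisted. Then $\deg\widehat\phi(\tau,\varphi)=0$, and
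\[
\langle\widehat\phi(\tau,\varphi),\hw\rangle=
\begin{cases}-\frac16\,h(\Delta)\log u_\Delta\cdot E(\tau,1,\delta_\chi,\varphi_1)&\text{if }\Delta>1,\\ 0&\text{if }\Delta<0.\end{cases}
\]
In particular, for every $N\ge1$ and every fundamental $\Delta>1$ with $\Delta\equiv r^2\bmod4N$,
\begin{equation}\label{eq:X0N}
\langle\widehat\phi_{\Delta,r}(\tau),\hw\rangle=-\frac{i_N}6\,h(\Delta)\log u_\Delta\cdot E_N(\tau,1).
\end{equation}
Here $i_N=[\SL_2(\Z):\Gamma_0(N)]$ and $E_N(\tau,s)=\sum_{\Gamma'_\infty\backslash\Gamma'}(v^{\frac{s-1}2}e_0)|_{3/2,\rho}\gamma$, where $\rho$ is the Weil representation of $(\Z/2N,-\mu^2/4N)$.
\end{theorem}

For square-free $N$, formula \eqref{eq:X0N} is the main theorem of \cite{DY2}, up to two normalizations explained in Remark~\ref{rem:compare}. The proof there lifts the Eisenstein series at $\infty$, which works for all $N$, and uses Atkin--Lehner involutions to move the other cusps to $\infty$. We follow the unfolding method of \cite{BF,AE,DY2}, but at every cusp and for every Schwartz function. Let $I(\tau,\cdot,\varphi)$ be the Kudla--Millson lift \eqref{eq:lift} and $\vol$ the hyperbolic area of $\Gamma\backslash\HH$.

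\begin{theorem}\label{thm:lift}
Let $D=1$ and let $\varphi\in\cS^\Gamma$ be arbitrary. Let $f$ be a meromorphic modular form of weight $k$ for $\Gamma$ without zeros or poles in $\HH$. Put $\|f\|=|f|y^{k/2}$, $m_P=\ord_Pf$ and $m_f=\sum_Pm_P$. Then $I(\tau,1,\varphi)=-\frac{\vol}{2\pi}E(\tau,1,\delta,\varphi)$, and
\[
I(\tau,\log\|f\|,\varphi)=m_fE'(\tau,1,\delta,\varphi)+C_fE(\tau,1,\delta,\varphi)+\sum_Pm_P\,E(\tau,1,\zeta_P'(0,\cdot),\varphi),
\]
where the constant $C_f$, given by \eqref{eq:Cf}, does not depend on $\varphi$.
\end{theorem}

Twisting kills the first two terms, and $h(\Delta)\log u_\Delta=L'(0,\chi)$ comes out of the third.

In view of \cite{KRY}, one might expect an Eisenstein formula for $D>1$ as well. This is false in general. For $D>1$, a vector $w$ with $Q(w)<0$ determines a closed geodesic of length $l(w)$ at level one. For $\Delta>1$ and $m>0$ define
\begin{equation}\label{eq:O}
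O(m,\varphi)=\frac1{4h(\Delta)\log u_\Delta}\sum_{\substack{w\in\Gamma(1)\backslash V\\ Q(w)=-m}}\varphi_1(w)\,l(w),\qquad
\theta(\tau,\varphi)=\sum_{m>0}\frac{\overline{O(m,\varphi)}}{\sqrt m}\,q^m .
\end{equation}
We say that a smooth periodic function $\sum c(n,v)q^n$ \emph{lifts the heights} if $c(n,v)\in\R$ and $[\hZ(n,v,\varphi),\hw]=\ba(c(n,v))$ for all $n$ and $v$. Put $\xi G=2iv^{3/2}\,\overline{\partial G/\partial\bar\tau}$.

\begin{theorem}\label{thm:compact}
Let $D>1$ and $\Delta>1$, let $\Gamma$ be arbitrary and let $\varphi$ be $\Delta$-twisted. Then $\deg\widehat\phi(\tau,\varphi)=0$, and the following hold.
\begin{enumerate}
\item $\theta(\tau,\varphi)$ is a cuspidal unary theta series of weight $1/2$.
\item There is a harmonic Maass form $\mathcal H$ of weight $3/2$ with $\xi\mathcal H=-\frac1{4\pi}\theta(\tau,\varphi)$ whose holomorphic part has rational coefficients. For every such $\mathcal H$ one has, coefficient by coefficient,
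\[
[\widehat\phi(\tau,\varphi),\hw]=\ba\big(h(\Delta)\log u_\Delta\cdot\mathcal H(\tau)\big).
\]
\item If $\theta(\tau,\varphi)=0$, all the heights vanish. Otherwise they are not lifted by any smooth modular form of weight $3/2$, for any subgroup of finite index, with moderate growth at the cusps. In particular no value or derivative of an Eisenstein series lifts them.
\item There is a $\Delta$-twisted $\varphi$ with $\theta(\tau,\varphi)\ne0$ if and only if $F$ embeds in $B$.
\end{enumerate}
\end{theorem}

For example, let $D=6$ and $\Delta\equiv5\bmod24$. For the twist by the genus character one can take for $\mathcal H$ the completion of
\begin{equation}\label{eq:spt}
\frac23\sum_{n\ge0}\big(12\operatorname{spt}(n)+(24n-1)p(n)\big)q^{n-1/24},
\end{equation}
where $p(n)$ is the partition function and $\operatorname{spt}$ is Andrews' smallest parts function (Section~\ref{sec:example}).

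The identity in (2) takes place in $\R/\Q\log u_\Delta$, where the heights live. It therefore determines the shadow of $\mathcal H$, but not the individual rational coefficients. Part (1) is an instance of a known phenomenon, that quadratic characters of $B^\times$ lift to unary theta series (see Snitz \cite{Sn}); we include a short proof. The existence of $\mathcal H$ rests on \cite{BS,LS}. Modularity in the arithmetic Chow group is not considered here.

Section~\ref{sec:setup} fixes notation, and Section~\ref{sec:lift} proves Theorem~\ref{thm:lift}. Section~\ref{sec:green} studies the Green functions. Theorems~\ref{thm:modular} and~\ref{thm:compact} are proved in Sections~\ref{sec:arith} and~\ref{sec:compact}.

\section{Basic set-up}\label{sec:setup}

\subsection{The Weil representation and theta functions}
For $w=\mat abc{-a}\in V_\R$ and $z=x+iy\in\HH$ we have $Q(w)=-t(a^2+bc)$. Put $\Omega=y^{-2}dx\,dy$ and
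\[
p(w,z)=\frac{\sqrt t}{y}\big(b+2ax-c|z|^2\big),\qquad R(w,z)=\tfrac12p(w,z)^2-2Q(w)=\frac t{2y^2}|cz^2-2az-b|^2 .
\]
The Kudla--Millson and Siegel theta functions are
\begin{align*}
\Theta(\tau,z,\varphi)&=\sum_{w\in V}\varphi(w)\Big(v\,p(w,z)^2-\frac1{2\pi}\Big)e^{-2\pi vR(w,z)}q^{Q(w)},\\
\Theta^S(\tau,z,\varphi)&=v\sum_{w\in V}\varphi(w)e^{-2\pi vR(w,z)}q^{Q(w)}.
\end{align*}
We write the Weil representation as a right action of $\Gamma'$ on $\cS$, so that \cite{KM,Bo}
\begin{equation}\label{eq:trans}
\Theta(\cdot,z,\varphi)|_{3/2}\gamma=\Theta(\cdot,z,\varphi|\gamma),\qquad
\Theta^S(\cdot,z,\varphi)|_{-1/2}\gamma=\Theta^S(\cdot,z,\varphi|\gamma).
\end{equation}
The generators $(\mat1101,1)$ and $(-1,i)$ of $\Gamma'_\infty$ send $\varphi(w)$ to $e(Q(w))\varphi(w)$ and $i\varphi(-w)$, so \eqref{eq:Eis} is well defined. Every $\varphi$ is fixed by a congruence subgroup. The action commutes with $\widehat B^\times$, so it preserves $\cS^\Gamma$ and $\cS_\chi$ and commutes with $\varphi\mapsto\varphi_1$. Note that $\delta$ vanishes on $\cS_\chi$.

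\subsection{Eisenstein series and zeta functions}

\begin{lemma}\label{lem:stokes}
Let $G$ be a smooth modular form of weight $3/2$ for a subgroup of finite index in $\Gamma'$. If $\xi G$ is holomorphic and $G\cdot\xi G$ tends to $0$ at every cusp, then $\xi G=0$.
\end{lemma}
\begin{proof}
Apply Stokes' theorem to $d(G\,\xi G\,d\tau)=-|\xi G|^2v^{-3/2}du\wedge dv$.
\end{proof}

The series \eqref{eq:Eis} is a finite linear combination of the Eisenstein series attached to the cusps of a congruence subgroup. It converges for $\Re s>3/2$ and continues meromorphically. We recall why it is holomorphic at $s=1$. At a pole, the leading Laurent coefficient $G$ would be harmonic and of moderate growth, with constant terms proportional to $v^{-1/2}$. Lemma~\ref{lem:stokes} would make $G$ a holomorphic cusp form. Eisenstein series are orthogonal to cusp forms, so $G=0$.

For a Schwartz function $\lambda$ on $\widehat\Q$ put $\widehat\lambda(d)=\frac1M\sum_{b\in\Q/M\Z}\lambda(b)e(bd)$, with $M$ sufficiently divisible. For a Schwartz function $G$ on $\R$, Poisson summation reads
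\begin{equation}\label{eq:poisson}
\sum_{b\in\Q}\lambda(b)G(b)=\sum_{d\in\Q}\widehat\lambda(d)\int_\R G(b)e(-bd)\,db .
\end{equation}
The function $\zeta(s,\lambda)=\sum_{b\ne0}\lambda(b)|b|^{-s}$ is holomorphic except for a simple pole of residue $2\widehat\lambda(0)$ at $s=1$, and
\begin{equation}\label{eq:fe}
\zeta(0,\lambda)=-\lambda(0),\qquad \pi^{-\frac s2}\Gamma(\tfrac s2)\zeta(s,\widehat\lambda)=\pi^{-\frac{1-s}2}\Gamma(\tfrac{1-s}2)\zeta(1-s,\lambda).
\end{equation}

\subsection{Twisted Heegner divisors}\label{sec:div}
If $Q(w)>0$, let $z_w\in\HH$ be the zero of $R(w,\cdot)$. Put
\[
Z(n,\varphi)=\sum_{w\in\Gamma\backslash V,\ Q(w)=n}\frac{2\varphi(w)}{|\Gamma_w|}\,[z_w]\quad(n>0),\qquad Z(n,\varphi)=0\quad(n\le0).
\]
Its push-forward to the coarse curve $X(1)/\Q$ of level one is $Z(n,\varphi_1)$.

\begin{lemma}\label{lem:galois}
If $\varphi\in\cS_\chi$ is $\Q$-valued, the divisor $Z(n,\varphi)$ on $X(1)$ is defined over $F$ and its conjugate is $-Z(n,\varphi)$. Hence $\deg Z(n,\varphi)=0$ for all $\varphi\in\cS_\chi$.
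\end{lemma}
\begin{proof}
The Shimura curve of level $\ker(\chi\circ\nu)\subset\widehat\OO_B^\times$ is $X(1)_F$, viewed as a scheme over $\Q$. Kudla's weighted cycle attached to $(n,\varphi)$ is a divisor on this scheme. On the complex component indexed by $g\in\widehat\OO_B^\times$ it is the Heegner divisor of $w\mapsto\varphi(g^{-1}.w)$ \cite[Section 5]{Ku1}, that is, $\chi(\nu(g))Z(n,\varphi)$. The last assertion follows because $\cS_\chi$ is spanned by $\Q$-valued functions.
\end{proof}

Now let $D=1$, $\Gamma=\Gamma_0(N)$, $t=N/|\Delta|$ and $\Delta\equiv r^2\bmod4N$. For $\mu\in\Z/2N$, the function $\varphi^\mu$ is supported on the vectors $\mat{b'/2N}{-a'/N}{c'}{-b'/2N}$ with $a',b',c'\in\Z$ and
\begin{equation}\label{eq:support}
b'\equiv r\mu\bmod 2N,\qquad b'^2-4Na'c'\equiv\Delta\mu^2\bmod 4N\Delta,\qquad \gcd(a',b',c',\Delta)=1 .
\end{equation}
Its value there is the genus character of \cite[Section I.2]{GKZ}. This is the value of $\chi$ at any integer prime to $\Delta$ that is represented by a form $[N_1a',b',N_2c']$ with $N_1N_2=N$ and $N_i>0$.

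For $\epsilon\in\widehat\Z^\times$, the element $\diag(\epsilon,1)$ replaces $(a',c')$ by $(\epsilon a',c'/\epsilon)$, so it multiplies $\varphi^\mu$ by $\chi(\epsilon)$. Since $\varphi^\mu_1$ is a multiple of the average of $\varphi^\mu$ over $\SL_2(\widehat\Z)$, the function $\varphi^\mu$ is $\Delta$-twisted. For $\Delta>0$ one has, by \cite[Section 3]{AE} (see also \cite[Section 4]{BO}),
\begin{equation}\label{eq:intertwine}
\sum_\mu(\varphi^\mu|\gamma)e_\mu=\rho(\gamma)\sum_\mu\varphi^\mu e_\mu .
\end{equation}

\section{Theta lift at arbitrary level}\label{sec:lift}

In this section $D=1$. For a $\Gamma$-invariant function $G$ of moderate growth and $\varphi\in\cS^\Gamma$, put
\begin{equation}\label{eq:lift}
I(\tau,G,\varphi)=\int_{\Gamma\backslash\HH}G(z)\Theta(\tau,z,\varphi)\,\Omega .
\end{equation}
Write $\varphi_{a,c}(b)=\varphi\big(\mat abc{-a}\big)$. The next statement is a form of \cite[Theorem 5.2]{Bo}. Applied to the translates of $\varphi$, it shows that \eqref{eq:lift} converges.

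\begin{proposition}\label{prop:poincare}
Locally uniformly in $\tau$, one has $\Theta(\tau,z,\varphi)=O(e^{-Cy^2})$ as $y\to\infty$ for some $C>0$. Moreover $\Theta(\cdot,z,\varphi)=\sum_{\gamma\in\Gamma'_\infty\backslash\Gamma'}\Theta_\infty(\cdot,z,\varphi|\gamma^{-1})|_{3/2}\gamma$, where
\[
\Theta_\infty(\tau,z,\varphi)=-\frac{\sqrt t\,y^3}{v^{3/2}}\sum_{a,d\in\Q}\widehat\varphi_{a,0}(td)\,d^2e^{-\pi ty^2d^2/v}e(-ta^2\bar\tau+2tadx).
\]
\end{proposition}
\begin{proof}
The summand of $\Theta$ is $\varphi(w)(vp^2-\frac1{2\pi})e^{-\pi vp^2}e(-t(a^2+bc)\bar\tau)$. We apply \eqref{eq:poisson} in $b$, with dual variable $td$. Substitute $b=c|z|^2-2ax+yp/\sqrt t$ and use
\[
\int_\R\Big(vp^2-\frac1{2\pi}\Big)e^{-\pi vp^2}e(-\alpha p)\,dp=-v^{-3/2}\alpha^2e^{-\pi\alpha^2/v}
\]
with $\alpha=\sqrt t\,y(c\bar\tau+d)$. This gives $\Theta=\sum_{c,d\in\Q}\Theta_{c,d}$, where
\[
\Theta_{c,d}=-\frac{\sqrt t\,y^3}{v^{3/2}}(c\bar\tau+d)^2e^{-\pi ty^2|c\tau+d|^2/v}\sum_a\widehat\varphi_{a,c}(td)\,e\big(-t(a-cx)^2\bar\tau-td(cx^2-2ax)\big).
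\]
The coefficients $\widehat\varphi_{a,c}(td)$ are bounded and supported on a lattice, and $\Theta_{0,0}=0$. The estimate follows.

For fixed $\tau$ and $x$, the expansion writes $y^{-3}\Theta$ as an absolutely convergent general Dirichlet series in the variable $y^2$, with exponents $\pi t|c\tau+d|^2/v$. If $1,u,|\tau|^2$ are linearly independent over $\Q$, the exponent determines $\pm(c,d)$. The exponent of $(c,d)$ at $\gamma\tau$ is that of $(c,d)\gamma$ at $\tau$. Comparing coefficients in \eqref{eq:trans}, we see that $|_{3/2}\gamma$ carries the terms $\pm(c,d)$ for $\varphi$ to the terms $\pm(c,d)\gamma$ for $\varphi|\gamma$. By continuity this holds for all $\tau$. Finally, $\Theta_\infty=\sum_d\Theta_{0,d}$, and every nonzero $(c,d)$ lies in $(0,\Q)\gamma$ for exactly one coset $\Gamma'_\infty\gamma$.
\end{proof}

Let $\kappa_P$ be the width of the cusp $P$ and let $E_P(z,s)=\sum_{\gamma\in\Gamma_P\backslash\Gamma}\Im(\sigma_P^{-1}\gamma z)^s$. This series has a simple pole at $s=1$ with residue $\kappa_P/\vol$.

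\begin{proposition}\label{prop:eislift}
Put $C(s)=-\frac s{4\pi}\Gamma(\frac{1-s}2)(\pi t)^{\frac{s-1}2}$. Then
\[
I(\tau,E_P(\cdot,s),\varphi)=\kappa_P\,C(s)\,E\big(\tau,s,\zeta_P(1-s,\cdot),\varphi\big).
\]
\end{proposition}
\begin{proof}
After conjugating $\Gamma$ and $\varphi$ we may assume $\sigma_P=1$. For $\Re s>2$ the left side unfolds to $\kappa_P\int_0^\infty\Theta^{\mathrm{av}}y^{s-2}dy$, where $\Theta^{\mathrm{av}}$ is the mean value of $\Theta$ over $x\in\R$. Insert Proposition~\ref{prop:poincare}. Termwise integration is allowed, because $\sum|c\tau+d|^{-\Re s}$ converges over the nonzero points of a lattice. Only $a=0$ contributes to the mean value of $\Theta_\infty$, so
\begin{align*}
\int_0^\infty\Theta_\infty^{\mathrm{av}}\,y^{s-2}dy
&=-\frac{\sqrt t}{2v^{3/2}}\Gamma(\tfrac s2+1)\sum_{d\ne0}\widehat\varphi_{0,0}(td)\,d^2\Big(\frac{\pi td^2}v\Big)^{-\frac s2-1}\\
&=-\frac s{4\pi}(tv)^{\frac{s-1}2}\pi^{-\frac s2}\Gamma(\tfrac s2)\zeta(s,\widehat\varphi_{0,0}).
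\end{align*}
By \eqref{eq:fe} this is $C(s)\zeta_P(1-s,\varphi)v^{\frac{s-1}2}$. Apply this to each $\varphi|\gamma^{-1}$, sum over $\gamma$, and continue in $s$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lift}]
Put $c_1=1+\frac12(\log\pi t-\Gamma'(1))$, where $-\Gamma'(1)$ is Euler's constant. Near $s=1$,
\[
2\pi C(s)=\frac1{s-1}+c_1+\cdots,\qquad \zeta_P(1-s,\cdot)=-\delta-(s-1)\zeta_P'(0,\cdot)+\cdots .
\]
The second expansion is taken on the finite-dimensional span of the $\varphi|\gamma$. Taking residues in Proposition~\ref{prop:eislift} gives the formula for $I(\tau,1,\varphi)$.

By the valence formula $m_f=k\vol/4\pi$. Hence
\[
2\pi\sum_P\frac{m_P}{\kappa_P}E_P(z,s)=\frac{k/2}{s-1}+G_0(z)+O(s-1).
\]
The operator $y^2(\partial_x^2+\partial_y^2)$ sends both $G_0$ and $-\log\|f\|$ to $k/2$. At $\sigma_Pz$ both functions are $2\pi m_Py/\kappa_P-\frac k2\log y+O(1)$ as $y\to\infty$. So $G_0+\log\|f\|$ is bounded and harmonic, and therefore equals a constant $c_f$. The constant term of Proposition~\ref{prop:eislift} at $s=1$ gives
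\[
-I(\tau,G_0,\varphi)=m_fE'(\tau,1,\delta,\varphi)+m_fc_1E(\tau,1,\delta,\varphi)+\sum_Pm_PE(\tau,1,\zeta_P'(0,\cdot),\varphi).
\]
Adding $c_fI(\tau,1,\varphi)$ proves the theorem, with
\begin{equation}\label{eq:Cf}
C_f=m_fc_1-c_f\vol/2\pi.\qedhere
\end{equation}
\end{proof}

\section{Twisted Green functions}\label{sec:green}

Let $\beta_s(x)=\int_1^\infty e^{-xy}y^{-s}dy$. Kudla's Green function \cite{Ku2} is
\[
\Xi(n,v,\varphi)(z)=\sum_{w\ne0,\ Q(w)=n}\varphi(w)\,\beta_1(2\pi vR(w,z)).
\]
Its push-forward to level one is $\Xi(n,v,\varphi_1)$. For the rest of this section $\Gamma=\Gamma(1)$ and $\varphi\in\cS_\chi$. Write $\Theta=\sum_n\Theta_n(v,z)q^n$. Since $\varphi(0)=0$, Kudla's current equation on $\Gamma\backslash\HH$ is
\begin{equation}\label{eq:green}
dd^c\,\Xi(n,v,\varphi)+\delta_{Z(n,\varphi)}=\Theta_n(v,z)\,\Omega\qquad(n\in\Q),
\end{equation}
where $dd^cG=\frac1{4\pi}(G_{xx}+G_{yy})\,dx\,dy$.

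\subsection{Behaviour at the cusp}

\begin{proposition}\label{prop:cusp}
Let $D=1$. Put $\Xi^*(n,v,\varphi)=\Xi(n,v,\varphi)$ for $n\ne0$ and
\[
\Xi^*(0,v,\varphi)=\Xi(0,v,\varphi)-2\zeta'_\infty(0,\varphi).
\]
Then $\Xi^*=O(y^{-1})$ and $\partial_y\Xi^*=O(y^{-2})$ as $y\to\infty$. Moreover $\zeta_\infty'(0,\varphi)=0$ if $\Delta<0$, and
\begin{equation}\label{eq:zetaprime}
\zeta'_\infty(0,\varphi)=2h(\Delta)\log u_\Delta\cdot\delta_\chi(\varphi)\qquad\text{if }\Delta>1.
\end{equation}
\end{proposition}
\begin{proof}
If $c\neq0$ and $Q(w)=n$, then $b$ is determined by $(a,c)$, and $c(cz^2-2az-b)=(cz-a)^2+n/t$. So $R(w,z)\ge\frac t8|cz-a|^2$ on the support of $\varphi$ once $y$ is large. These terms and their derivatives sum to $O(e^{-Cy^2})$.

Now let $c=0$, so that $n=-ta^2$. The action of $\diag(\epsilon,1)$ gives
\begin{equation}\label{eq:equiv}
\varphi_{a,0}(\epsilon b)=\chi(\epsilon)\varphi_{a,0}(b)\qquad(\epsilon\in\widehat\Z^\times).
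\end{equation}
Hence $\widehat\varphi_{a,0}(0)=0$. For $a\ne0$ the contribution is $\sum_b\varphi_{a,0}(b)G((b+2ax)/y)$, where $G(X)=\beta_1(\pi tv(X^2+4a^2))$ is a Schwartz function. By \eqref{eq:poisson}, this sum and its derivatives decrease rapidly in $y$. For $a=0$, Mellin inversion gives the contribution
\[
\sum_{b\ne0}\varphi_{0,0}(b)\beta_1\Big(\frac{\pi tvb^2}{y^2}\Big)=\frac1{2\pi i}\int_{\Re s=1}\frac{\Gamma(s)}s\Big(\frac{y^2}{\pi tv}\Big)^s\zeta_\infty(2s,\varphi)\,ds .
\]
Here $\zeta_\infty(s,\varphi)$ is entire and vanishes at $0$. Moving the line to $\Re s=-1/2$ picks up the residue $2\zeta_\infty'(0,\varphi)$ and gives the stated bounds.

If $\Delta<0$, then $\varphi_{0,0}$ is odd by \eqref{eq:equiv}, so $\zeta_\infty(s,\varphi)=0$. Let $\Delta>1$. The $\chi_p$-equivariant Schwartz functions on $\Q_p$ are spanned by the dilates of $1_{\Z_p}$ if $p\nmid\Delta$, and by those of $\chi_p1_{\Z_p^\times}$ if $p\mid\Delta$. So $\varphi_{0,0}(b)$ is a finite sum $\sum_{j\in\Q_{>0}}\alpha_j\chi(b/j)$, where the Dirichlet character $\chi$ is extended by zero outside $\Z$. Thus $\zeta_\infty(s,\varphi)=2L(s,\chi)\sum\alpha_jj^{-s}$. Now use $L(0,\chi)=0$ and $L'(0,\chi)=h(\Delta)\log u_\Delta$.
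\end{proof}

\subsection{Integrals over a compact curve}
Let $D>1$ and $\Delta>1$. If $Q(w)<0$, then $K=\Q(w)$ is a real quadratic field, and $l(w)=2\log\epsilon$, where $\epsilon>1$ generates the norm one units of $K\cap\OO_B$ modulo $\pm1$.

\begin{lemma}\label{lem:orbital}
One has $O(m,\varphi)=0$ unless there is $w\in V$ with $Q(w)=-m$ and $K=\Q(w)\cong F$. In that case, with $\OO_g=K\cap g\widehat\OO_Bg^{-1}$,
\begin{equation}\label{eq:orbital}
O(m,\varphi)=\sum_{g\in\widehat K^\times\backslash\widehat B^\times/\widehat\OO_B^\times}[\widehat\OO_K^\times:\widehat\OO_g^\times]\,\chi(\nu(g))\,\varphi(g^{-1}.w).
\end{equation}
The sum is finite, so $O(m,\varphi)$ is rational if $\varphi$ is $\Q$-valued.
\end{lemma}
\begin{proof}
Fix $w$ with $Q(w)=-m$ and put $K=\Q(w)$. A subscript $+$ will mean positive norm. By Skolem--Noether, and because $K$ has elements of negative norm, $B_+^\times$ is transitive on the vectors with $Q=-m$. Strong approximation gives $\widehat B^\times=B^\times_+\widehat\OO_B^\times$. So the $\Gamma(1)$-orbits of such vectors, of which finitely many meet the support of $\varphi$, are indexed by $g\in K_+^\times\backslash\widehat B^\times/\widehat\OO_B^\times$. On the orbit indexed by $g$, the value of $\varphi$ is $\chi(\nu(g))\varphi(g^{-1}.w)$. The length is $2\log\epsilon_g$, where $\epsilon_g$ is the fundamental norm one unit of $\OO_g$.

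Left translation by $\alpha\in\widehat K^\times$ preserves $\OO_g$ and multiplies the value by $\chi(N_{K/\Q}\alpha)$. So the sum in \eqref{eq:O} vanishes unless $\chi\circ N_{K/\Q}$ is trivial, that is, unless $K\cong F$. In that case the $\widehat K^\times$-orbit of $g$ consists of $h^+(\OO_g)$ equal terms, where $h^+$ is the narrow class number. The class number formula for orders gives $h^+(\OO_g)\log\epsilon_g=2h(\Delta)\log u_\Delta\,[\widehat\OO_K^\times:\widehat\OO_g^\times]$, and \eqref{eq:orbital} follows.
\end{proof}

\begin{proposition}\label{prop:integrals}
One has $\int_{X(1)}\Xi(n,v,\varphi)\,\Omega=0$ for $n\ge0$. For $m>0$,
\begin{equation}\label{eq:intXi}
\frac1{8\pi}\int_{X(1)}\Xi(-m,v,\varphi)\,\Omega=h(\Delta)\log u_\Delta\cdot\frac{O(m,\varphi)}{4\pi\sqrt{mv}}\,\beta_{3/2}(4\pi mv).
\end{equation}
Furthermore
\begin{equation}\label{eq:intS}
\int_{X(1)}\Theta^S(\tau,z,\varphi)\,\Omega=2h(\Delta)\log u_\Delta\cdot\sqrt v\;\overline{\theta(\tau,\varphi)} .
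\end{equation}
\end{proposition}
\begin{proof}
Let $G(R)$ be $\beta_1(2\pi vR)$ or $e^{-2\pi vR}$, and unfold the integral of $\sum_{Q(w)=n}\varphi(w)G(R(w,z))$. For $n=0$ there are no terms, because $V$ is anisotropic and $\varphi(0)=0$. For $n>0$, the integral of $G(R(w,\cdot))$ over $\HH$ depends only on $n$ and $v$, so we get a multiple of $\deg Z(n,\varphi)=0$. For $n=-m$, conjugate $w$ over $\R$ to a diagonal matrix and put $X=x/y$. Then $R=2m(1+X^2)$ and $\Omega=dX\,dy/y$, so the orbit of $w$ contributes
\[
\varphi(w)\,l(w)\int_\R G(2m(1+X^2))\,dX .
\]
In the two cases the last integral is $\beta_{3/2}(4\pi mv)/(2\sqrt{mv})$ and $e^{-4\pi mv}/(2\sqrt{mv})$.
\end{proof}

\section{Twisted arithmetic theta functions}\label{sec:arith}

\subsection{Heights against the Hodge bundle}\label{sec:height}
Let $\varphi$ be $\Delta$-twisted. The arithmetic divisor $\hZ(n,v,\varphi)$ consists of the Zariski closure of $Z(n,\varphi)$ and the Green function $\Xi(n,v,\varphi)$. If $D=1$ and $n=0$, we subtract from the Green function the constant that makes its push-forward equal to $\Xi^*(0,v,\varphi_1)$. For $D>1$ put $\Xi^*=\Xi$.

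In accordance with the projection formula, we define degrees and heights by push-forward to level one. They then involve no choice of integral model at level $\Gamma$. Write $Z=Z(n,\varphi_1)=\sum m_x[x]$ and $\Xi^*=\Xi^*(n,v,\varphi_1)$. Over $F$, the Green function is $\Xi^*$ at the given embedding and $-\Xi^*$ at its conjugate. Lemma~\ref{lem:galois} proves the assertions about degrees in Theorems~\ref{thm:modular} and~\ref{thm:compact}. Consequently, multiplying the metric on $\omega$ by a constant does not change the heights.

Let $\mathbf P=\varinjlim_H\hPic(\OO_H)_\Q$, where $H$ runs over the number fields in $\C$. The norm maps show that the transition maps are injective and that the $\Gal(\overline\Q/H)$-invariants of $\mathbf P$ are $\hPic(\OO_H)_\Q$. A CM point $x\in X(1)(\overline\Q)$ corresponds to an elliptic curve $A_x$ if $D=1$, and to an abelian surface $A_x$ if $D>1$. Over a field of good reduction, the invariant top forms on the N\'eron model, with the Faltings metric, define a class in $\mathbf P$. Let $\hw_x$ be this class divided by $\dim A_x$. Then $\hw_{\sigma x}=\sigma\hw_x$ for $\sigma\in\Gal(\overline\Q/\Q)$. The curvature of $\hw$ is $\Omega/4\pi$. So for $\Delta>1$ the direct image of $\hZ\cdot\hw$ on $\operatorname{Spec}\OO_F$ is
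\begin{equation}\label{eq:refined}
[\hZ(n,v,\varphi),\hw]=\sum_xm_x\hw_x+\ba\Big(\frac1{8\pi}\int_{X(1)}\Xi^*\,\Omega\Big).
\end{equation}

If $D=1$, the discriminant generates $\omega^{12}$ on every elliptic curve with good reduction. With this section there are no finite contributions, and the contribution of the given archimedean place is
\begin{equation}\label{eq:real}
\langle\hZ(n,v,\varphi),\hw\rangle=-\frac1{12}\sum_xm_x\log\|\eta^{24}(x)\|+\frac1{8\pi}\int_{X(1)}\Xi^*\,\Omega .
\end{equation}
We use \eqref{eq:real} for both signs of $\Delta$. For $\Delta>1$, Lemma~\ref{lem:galois} gives $[\hZ,\hw]=\ba(\langle\hZ,\hw\rangle)$.

\subsection{The cusps of $X_0(N)$}
The cusps of $\Gamma_0(N)$ are the reduced fractions $\alpha/\beta$, where $\beta\mid N$ and $\alpha$ runs over $(\Z/N_\beta)^\times$ with $N_\beta=\gcd(\beta,N/\beta)$. The width is $\kappa=N/(\beta N_\beta)$.

\begin{lemma}\label{lem:cusps}
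Let $\Delta>1$ and $\beta\mid N$. The average of $\zeta_P'(0,\varphi^\mu)$ over the cusps $P$ of denominator $\beta$ is $2h(\Delta)\log u_\Delta$ if $\mu=0$, and is $0$ otherwise.
\end{lemma}
\begin{proof}
Since $\Delta$ is fundamental and $\Delta\equiv r^2\bmod4N$,
\begin{equation}\label{eq:split}
p^2\mid N\quad\Longrightarrow\quad p\nmid r\Delta\ \text{ and }\ \chi(p)=1 .
\end{equation}
For $p=2$ this uses that $\Delta\not\equiv0,4\bmod16$.

Let $P=\alpha/\beta$ and $b=-j/(\beta N_\beta)$ with $j\in\Q^\times$. The vector $\sigma_P.\mat0b00=b\mat{-\alpha\beta}{\alpha^2}{-\beta^2}{\alpha\beta}$ has coordinates
\[
(a',b',c')=j\,(\kappa\alpha^2,\ 2N\alpha/N_\beta,\ \beta/N_\beta).
\]
As $\kappa\alpha^2$ and $\beta/N_\beta$ are coprime, these are integers exactly when $j\in\Z$, and their greatest common divisor is then $|j|$. With $N_1=\kappa$ and $N_2=\beta N_\beta$ we have $[N_1a',b',N_2c']=j(\kappa\alpha X+\beta Y)^2$. A common prime divisor $p$ of $\kappa\alpha$ and $\beta$ satisfies $p^2\mid N$, so it does not divide $\Delta$. By \eqref{eq:support}, the value of $\varphi^\mu$ at this vector is therefore $\chi(j)$ if
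\[
\mu^2\equiv0\bmod4N\qquad\text{and}\qquad j\alpha/N_\beta\equiv r\mu/2N\bmod1,
\]
and is $0$ otherwise.

Assume the first congruence, and let $d$ be the order of $\mu$ in $\Z/2N$. Then $d^2\mid N$, so $r\mu$ also has order $d$ by \eqref{eq:split}. The second congruence forces $d\mid N_\beta$ and $j=j'N_\beta/d$ with $(j',d)=1$. For such $j$ it determines the class of $\alpha$ in $(\Z/d)^\times$. Using \eqref{eq:split} again, we find that the average of $\zeta_P(s,\varphi^\mu)$ is $0$ if $d\nmid N_\beta$, and otherwise is
\[
\frac{2(\beta d)^s}{|(\Z/d)^\times|}\,L(s,\chi)\prod_{p\mid d}(1-p^{-s}).
\]
This vanishes to order at least two at $s=0$ if $d>1$. If $d=1$, its derivative there is $2L'(0,\chi)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:modular}}
Put $G=-\frac1{12}\log\|\eta^{24}\|$. Then $dd^cG=\Omega/8\pi$, and $G=O(y)$ and $\partial_yG=O(1)$ at the cusp. Apply Green's formula to $G$ and $\Xi^*$ on $X(1)$ truncated at height $y$. By Proposition~\ref{prop:cusp} the boundary term is $O(y^{-1})$. So \eqref{eq:green}, applied to $\varphi_1$, shows that $\int G\,\Theta_n\,\Omega$ equals \eqref{eq:real}. Hence
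\[
\langle\widehat\phi(\tau,\varphi),\hw\rangle=-\tfrac1{12}I(\tau,\log\|\eta^{24}\|,\varphi_1),
\]
where the lift is taken at level one. All $\varphi_1|\gamma$ lie in $\cS_\chi$, so $E(\tau,s,\delta,\varphi_1)$ vanishes identically. By Theorem~\ref{thm:lift} the right side is $-\frac1{12}E(\tau,1,\zeta'_\infty(0,\cdot),\varphi_1)$. The last part of Proposition~\ref{prop:cusp} now gives the general formula.

For $\Gamma_0(N)$, note that $\zeta_\infty(s,\varphi_1)=\sum_P\kappa_P\zeta_P(s,\varphi)$ and $\sum_P\kappa_P=i_N$. By Lemma~\ref{lem:cusps} and \eqref{eq:zetaprime}, $\sum_\mu\delta_\chi(\varphi^\mu_1)e_\mu=i_Ne_0$. Then \eqref{eq:intertwine} gives $\sum_\mu E(\tau,s,\delta_\chi,\varphi^\mu_1)e_\mu=i_NE_N(\tau,s)$, which proves \eqref{eq:X0N}.\qed

\begin{remark}\label{rem:compare}
Let $f$ be a form for $\Gamma_0(N)$ as in Theorem~\ref{thm:lift}, of weight $k\ne0$, whose order at a cusp depends only on the denominator. By Theorem~\ref{thm:lift} and Lemma~\ref{lem:cusps}, $-\frac1k\sum_\mu I(\tau,\log\|f\|,\varphi^\mu)e_\mu$ equals the right side of \eqref{eq:X0N}. So the eta quotient used in \cite{DY2} gives the same series as $\eta^{24}$. Our statement differs from the first arXiv version of \cite{DY2} in two respects.

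First, $\Xi(0,v,\varphi^0)$ is taken there to vanish at the cusps. Already for $N=1$ its limit is $4h(\Delta)\log u_\Delta$, by Proposition~\ref{prop:cusp}. This constant has to be subtracted for the constant terms of the formula to agree.

Second, by Theorem~\ref{thm:lift} the untwisted degree series is $-\frac{i_N}6E_N(\tau,1)$, and \eqref{eq:X0N} is $h(\Delta)\log u_\Delta$ times that series. The factor in \cite{DY2} is half of this; the difference is the $2$ in $\sqrt\Delta L(1,\chi)=2h(\Delta)\log u_\Delta$. As a check, take $N=n=1$ and $\Delta=5$. The untwisted degree is $1$, the twisted divisor is $2[i\sqrt5]-2[\frac{1+i\sqrt5}2]$, and \eqref{eq:real} evaluates to $0.4812\ldots$, in agreement with $\log\frac{1+\sqrt5}2$.
\end{remark}

\section{Compact Shimura curves}\label{sec:compact}

\subsection{The Hodge bundle at CM points}
The following lemma is the Arakelov form of the classical factorization of quotients of singular values of the discriminant.

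\begin{lemma}\label{lem:CM}
For every CM point $x$, the class $\hw_x\in\mathbf P$ is fixed by $\Gal(\overline\Q/\Q)$.
\end{lemma}
\begin{proof}
If $D>1$, then $A_x$ is isogenous to the square of a CM elliptic curve. By Shioda and Mitani \cite{SM}, such a surface is isomorphic to a product of two CM elliptic curves. So it suffices to treat the class $\hw_E$ of an elliptic curve $E$ with CM by an order $\OO$ in an imaginary quadratic field $K$.

Let $\sigma\in\Gal(\overline\Q/K)$. There are an invertible ideal $\mathfrak a\subset\OO$ and an isogeny $\pi:E\to E^\sigma$ with kernel $E[\mathfrak a]$. We work over a number field over which these data are defined and both curves have good reduction. If $\alpha\in\mathfrak a$ generates $\mathfrak a\otimes\Z_p$, then $\alpha=\pi'\circ\pi$ with $\deg\pi'$ prime to $p$, so that $\pi'$ is \'etale above $p$. Hence $\pi^*\omega_{E^\sigma}=\mathfrak a\,\omega_E$. At every archimedean place $\pi^*$ multiplies norms by $(N\mathfrak a)^{1/2}$. Choose $j\ge1$ with $\mathfrak a^j=\beta\OO$. Then $|\beta|=(N\mathfrak a)^{j/2}$ at every such place, so $\beta^{-1}(\pi^*)^{\otimes j}$ is an isometry from $\hw_{E^\sigma}^{\otimes j}$ onto $\hw_E^{\otimes j}$.

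Thus $\hw_E$ lies in $\hPic(\OO_K)_\Q$. The arithmetic degree identifies this group with $\R$, so complex conjugation acts trivially on it.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:compact}}
We may replace $\varphi$ by $\varphi_1$ and $\Gamma$ by $\Gamma(1)$.

(1) By \eqref{eq:trans} and \eqref{eq:intS}, $\theta(\cdot,\varphi)|_{1/2}\gamma=\theta(\cdot,\varphi|\gamma)$ for all $\gamma\in\Gamma'$. None of these series has a constant term, so $\theta=\theta(\cdot,\varphi)$ is a cusp form for a congruence subgroup. By Serre and Stark \cite{SS}, every form of weight $1/2$ for a congruence subgroup is a linear combination of series $\sum_{j\in\Z}\psi(j)q^{\alpha j^2}$ with $\psi$ periodic and $\alpha\in\Q_{>0}$. By Lemma~\ref{lem:orbital}, the exponents of $\theta$ lie in the single square class $t\Delta\,\Q^{\times2}$. So for a sufficiently divisible integer $M$ in this class,
\[
\theta=\sum_{j\in\Z}b(j)q^{j^2/4M},
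\]
where $b$ is even, has period $2M$, and $b(0)=0$.

(2) For $j\ne0$ we have $b(j)=\sqrt M\,O(j^2/4M,\varphi)/|j|\in\sqrt M\,\Q$. By \cite[Theorem 1.1(2)]{LS} (see also \cite{BS}), for each $j\bmod2M$ there is a harmonic Maass form $\widetilde\theta_j$ of weight $3/2$ whose holomorphic part has rational coefficients and which satisfies
\[
\xi\widetilde\theta_j=\frac{\sqrt M}{2\pi}\sum_{j'\equiv j\ (2M)}q^{j'^2/4M}.
\]
It is allowed to grow exponentially at the cusps. We can take $\mathcal H=-\sum_{j\bmod2M}\frac{b(j)}{2\sqrt M}\widetilde\theta_j$.

Since $\xi\big(v^{-1/2}\beta_{3/2}(4\pi mv)q^{-m}\big)=-q^m$, every $\mathcal H$ as in the theorem has the form
\[
\mathcal H=\sum_nc^+(n)q^n+\sum_{m>0}\frac{O(m,\varphi)}{4\pi\sqrt{mv}}\beta_{3/2}(4\pi mv)q^{-m},\qquad c^+(n)\in\Q .
\]
The sum $\sum m_x\hw_x$ in \eqref{eq:refined} is Galois invariant by Lemma~\ref{lem:CM} and anti-invariant by Lemma~\ref{lem:galois}, so it is zero. The other term of \eqref{eq:refined} is given by Proposition~\ref{prop:integrals}. As $\ba$ vanishes on $\Q\log u_\Delta$, the formula follows.

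(3) If $\theta=0$, take $\mathcal H=0$ in (2). Conversely, suppose that a smooth modular form $G$ of weight $3/2$ and moderate growth lifts the heights. By (2), each coefficient of $G-h(\Delta)\log u_\Delta\cdot\mathcal H$ is a continuous function of $v$ with values in $\Q\log u_\Delta$, hence is constant. So this difference is holomorphic, and $\xi G=-\frac1{4\pi}h(\Delta)\log u_\Delta\cdot\theta$. Since $\theta$ is a cusp form, $G\cdot\xi G$ tends to $0$ at every cusp. Lemma~\ref{lem:stokes} gives $\theta=0$.

(4) If $F$ does not embed in $B$, then $\theta=0$ by Lemma~\ref{lem:orbital}. Otherwise choose $w\in V$ with $w^2=\Delta$. The group $\widehat B^\times$ is transitive on the closed set $\{Q=Q(w)\}\subset V\otimes\widehat\Q$, so the orbit $\widehat\OO_B^\times.w$ is compact and open in that set. Since $\chi\circ\nu$ is trivial on the stabilizer $\widehat F^\times$ of $w$, the rule $g.w\mapsto\chi(\nu(g))$ defines a locally constant function on the orbit. Extend it by zero to $\{Q=Q(w)\}$, then to a $\Q$-valued element of $\cS$, and project to $\cS_\chi$. The projection does not change the values on $\{Q=Q(w)\}$. For the resulting $\varphi$ only $g=1$ contributes to \eqref{eq:orbital}, so $O(t\Delta,\varphi)>0$.\qed

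\subsection{Twists by the genus character}\label{sec:example}
Suppose that $D>1$, $\Delta>1$, and that every $p\mid D$ is inert in $F$. Fix an embedding $\OO_F\subset\OO_B$, and put
\[
w_0=\sqrt\Delta,\qquad t=\frac1{4D\Delta},\qquad \Lambda=\{2x-\tr x:x\in\OO_B\}.
\]
For $p\nmid D$, identify $\OO_{B,p}$ with $\operatorname{End}_{\Z_p}(\OO_{F,p})$ compatibly with the embedding. A vector $w\in\Lambda_p$ then gives the binary form $f_w(y)=\frac12\det(y,wy)$ of discriminant $w^2$, where $\det$ is normalized so that $f_{w_0}$ is the norm form. For $p\mid D$, choose an odd function $\psi_p:\Z_p/2p\Z_p\to\Q$. Put $\psi=\prod_{p\mid D}\psi_p$.

Define $\varphi=\prod\varphi_p$, with $\varphi_p$ supported on $\Lambda_p$, as follows.
\begin{itemize}
\item If $p\nmid D\Delta$, then $\varphi_p=1$ on $\Lambda_p$.
\item If $p\mid\Delta$, then $\varphi_p$ is the local genus character. Its value is $\chi_p(\epsilon)$ if $w^2/\Delta$ is integral and a square modulo $4\Z_p$ and $f_w$ represents a unit $\epsilon$. Otherwise it is $0$.
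\item If $p\mid D$, then $\varphi_p(w)=\psi_p\big(\tr(ww_0)/(2\Delta)\big)$.
\end{itemize}
Then $\varphi\in\cS_\chi$. For $p\mid\Delta$ this follows from $f_{g^{-1}.w}(y)=\nu(g)^{-1}f_w(gy)$. For $p\mid D$, write $w=2x-\tr x$ and $w_0=2x_0-\tr x_0$. Conjugation by a unit changes $x$ by a trace zero element $x'$ of the maximal ideal, so it changes $\frac12\tr(ww_0)$ by $2\tr(x'x_0)\in2p\Z_p$.

\begin{proposition}
Let $o(D)$ be the number of primes dividing $D$. For $\Gamma=\Gamma(1)$ and the above $\varphi$,
\[
\theta(\tau,\varphi)=2^{o(D)+1}\sqrt D\sum_{j\ge1}\psi(j)q^{j^2/4D}.
\]
In particular the form $\mathcal H$ in Theorem~\ref{thm:compact} can be chosen independently of $\Delta$.
\end{proposition}
\begin{proof}
Take $w=jw_0$ with $j\in\Q_{>0}$, so that $m=j^2/4D$. The sum \eqref{eq:orbital} is a product of local sums $O_p$, and it vanishes unless $j\in\Z$. Put $n_p=\ord_pj$.

Let $p\nmid D$. The double cosets are represented by elements $g_i$, $i\ge0$, of norm $p^i$ that carry $\OO_{F,p}$ to the order of conductor $p^i$. The unit index is $1$ for $i=0$ and $p^i-\chi(p)p^{i-1}$ for $i\ge1$. One has $g_i^{-1}.w\in\Lambda_p$ exactly when $i\le n_p$. If $p\nmid\Delta$, the sum telescopes to $(\chi(p)p)^{n_p}$. If $p\mid\Delta$, the form of $g_i^{-1}.w$ is $jp^{-i}$ times the norm form of the order of conductor $p^i$. So only $i=n_p$ contributes, and it gives $p^{n_p}\chi_p(j)$. In both cases $O_p=\chi_p(j)|j|_p^{-1}$.

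Let $p\mid D$. The double cosets are represented by $1$ and by a uniformizer $\Pi$ with $\Pi.w_0=-w_0$. Both have unit index $1$, and $\chi_p(\nu(\Pi))=-1$. So $O_p=\psi_p(j)-\psi_p(-j)=2\psi_p(j)$, which is zero if $p\mid j$.

The product formula now gives $O(j^2/4D,\varphi)=2^{o(D)}j\,\psi(j)$.
\end{proof}

For $D=6$ the condition on $\Delta$ is $\Delta\equiv5\bmod24$. With $\psi_2=(\frac{-4}\cdot)$ and $\psi_3=(\frac{-3}\cdot)$ we get $\theta=8\sqrt6\,\eta$. By Bringmann \cite{Br}, in the normalization of \cite{AA}, the series $\sum_{n\ge0}(\operatorname{spt}(n)+\frac{24n-1}{12}p(n))q^{n-1/24}$ is the holomorphic part of a harmonic Maass form of weight $3/2$ whose image under $\xi$ is $-\frac{\sqrt6}{4\pi}\eta$. Multiplying by $8$ gives \eqref{eq:spt}.

\end{document}
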